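\documentclass[journal]{IEEEtran}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\begin{document}
\title{A Short Proof of the Sharp Bounds on the Poisson Entropy and Their Binomial Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No closed form is known for the entropy $H(\lambda)$ of the Poisson law, but Adell, Lekuona, and Yu (2010) enclosed it between explicit bounds of every order in $1/\lambda$. Their proof treats the two bounds separately, and takes a constant of integration from the asymptotic analyses of Evans et al.\ (1988) and Knessl (1998). We give a short, self-contained proof of the same bounds. A single Taylor remainder controls $H'$ from both sides. A shifted form of Stirling's formula expresses $H$ in terms of $H'$, so that this one estimate also determines the constant. The same remainder gives the companion bounds on the binomial-to-Poisson relative entropy and on the binomial entropy.
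\end{abstract}

\section{Introduction}\label{sect1}
The entropy of the Poisson law is an infinite series whose terms contain $\log k!$. Wherever it is needed, as in the study of discrete-time Poisson channels (\cite{M, LM}) or of sums of Bernoulli variables (\cite{Sa}), one has to work with a representation or an estimate.

Integral representations are given in \cite{EBBJ, Kn, M, Ch}. Asymptotic expansions for a large mean were found by Evans et al.\ \cite{EBBJ} and Knessl \cite{Kn}; for the binomial, see also \cite{JS, Fl}. Adell, Lekuona, and Yu \cite{ALY} supplied upper and lower bounds of every order, valid for every value of the mean. We know of no later proof of their theorem. This note gives one with the following features.
\begin{itemize}
\item It recovers the bounds of \cite{ALY} exactly, for all orders and all parameter values.
\item It assumes nothing about the asymptotics of the entropy. Beyond calculus, it uses only $k!\sim\sqrt{2\pi k}\,(k/e)^k$, with no error estimate.
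\item One lemma gives both the upper and the lower bound, for both the Poisson and the binomial.
\end{itemize}

Logarithms are natural, $0\log 0=0$, and $\mathbf{N}=\{1,2,\ldots\}$. We keep the notation of \cite{ALY}: $N_\lambda$ is Poisson with mean $\lambda$, $B_{n,p}$ is binomial with parameters $n$ and $p$, and $q=1-p$. Their Shannon entropies are $H(\lambda)$ and $H(n,p)$. Thus
\begin{equation}\label{H}
H(\lambda)=\lambda-\lambda\log\lambda+E[\log N_\lambda!].
\end{equation}
For a random variable $Y\geq 0$ with mean $\nu\in(0,\infty)$, put
$$K(Y)=E\left[\frac{Y}{\nu}\log\frac{Y}{\nu}\right]=\frac{E[Y\log Y]}{\nu}-\log\nu.$$

From \cite{ALY} we take the plan of bounding $H'(s)=K(N_s)$ by central moments and integrating from $\lambda$ to infinity. Carrying out this plan requires two inequalities and a boundary value. In \cite{ALY}, one inequality comes from expanding $x\log x$. The other comes from expanding $\log(1+x)$, converting shifted moments into central moments, and regrouping the sum. The boundary value is not proved there, but quoted from \cite{EBBJ, Kn}. We replace these three ingredients by
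\begin{itemize}
\item a formula for the Taylor remainder of $x\log x$, from which both inequalities can be read off;
\item the relation
$$H(s)=\tfrac12\log(2\pi s)+\left(s+\tfrac12\right)H'(s)+o(1),\quad s\to\infty,$$
which is just (\ref{H}) with Stirling's formula substituted.
\end{itemize}
The second item is the main saving: it makes the boundary value a consequence of the bounds on $H'$, which are needed anyway. Substituting Stirling's formula in (\ref{H}) is not itself new. Finkelshtein et al.\ \cite{FMMR}, for example, follow it with Jensen's inequality to get $H(\lambda)\leq\frac12\log(2\pi\lambda)+1+1/(6\lambda)$ for $\lambda>1$. Our observation is that, once $\sqrt{2\pi k}$ is replaced by $\sqrt{2\pi(k+1)}$, both logarithmic expectations that arise are given exactly in terms of $H'$.

We also reprove the bounds of \cite{ALY} on the relative entropy
$$D(n,p)=\sum_{k=0}^n\Pr(B_{n,p}=k)\log\frac{\Pr(B_{n,p}=k)}{\Pr(N_{np}=k)},$$
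which refine those of Harremo\"{e}s and Ruzankin \cite{HR}. The expansions about $\lambda=0$ and $p=0$ (\cite{ALY}, Theorems 1 and 3) are separate results and are not treated here.

The statements are collected in Section~\ref{sect2} and proved in Sections~\ref{sect3} and~\ref{sect4}. Section~\ref{sect5} adds a few comments.

\section{Main Results}\label{sect2}
\subsection{Bounds on $H(\lambda)$}
Let $\mu_j(s)=E[(N_s-s)^j]$, and for $m\in\mathbf{N}$ set
$$u_m(s)=\sum_{j=3}^{2m+1}\frac{(-1)^{j-1}\mu_j(s)}{j(j-1)s^j},\quad
v_m(s)=\frac{\mu_{2m+2}(s)}{(2m+1)s^{2m+2}}.$$

\begin{theorem}[\cite{ALY}, Theorem 2]\label{thm1}
If $\lambda>0$ and $m\in\mathbf{N}$, then
$$-r_m(\lambda)\leq H(\lambda)-\frac12\log(2\pi\lambda)-\frac12-\beta_m(\lambda)\leq 0.$$
Here
\begin{align}
\label{beta}
\beta_m(\lambda)&=\int_\lambda^\infty u_m(s)\,{\rm d}s=\sum_{k=1}^{2m-1}\frac{b(m,k)}{\lambda^k},\\
\label{r}
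r_m(\lambda)&=\int_\lambda^\infty v_m(s)\,{\rm d}s=\sum_{k=m}^{2m}\frac{a(m,k)}{\lambda^k},
\end{align}
with coefficients that do not depend on $\lambda$.
\end{theorem}

For instance, $\mu_3(s)=s$ and $\mu_4(s)=3s^2+s$ give $\beta_1(\lambda)=1/(6\lambda)$ and $r_1(\lambda)=1/\lambda+1/(6\lambda^2)$.

\subsection{Bounds on $D(n,p)$ and $H(n,p)$}
Let $\mu_j(n,s)=E[(B_{n,s}-ns)^j]$.

\begin{theorem}[\cite{ALY}, Theorem 4]\label{thm2}
If $n,m\in\mathbf{N}$ and $0<p<1$, then
$$0\leq D(n,p)+\frac{p+\log q}{2}-\tilde\beta_m(n,p)\leq\tilde r_m(n,p).$$
Here
\begin{align*}
\tilde\beta_m(n,p)&=n\int_q^1\sum_{j=3}^{2m+1}\frac{(-1)^j\mu_j(n,s)}{j(j-1)(ns)^j}\,{\rm d}s\\
&=\sum_{k=1}^{2m-1}\frac{\tilde b(m,k;p)}{n^k},\\
\tilde r_m(n,p)&=n\int_q^1\frac{\mu_{2m+2}(n,s)}{(2m+1)(ns)^{2m+2}}\,{\rm d}s\\
&=\sum_{k=m}^{2m}\frac{\tilde a(m,k;p)}{n^k},
\end{align*}
with coefficients that do not depend on $n$.
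\end{theorem}

\begin{corollary}[\cite{ALY}, Corollary 1]\label{coro}
Under the same assumptions, the quantity
$$\tilde H(n,p)=H(n,p)-\log n!+n\log n-n-\frac{1+\log(pq)}{2}$$
satisfies
\begin{align*}
0&\leq-\tilde H(n,p)-\tilde\beta_m(n,p)-\tilde\beta_m(n,q)\\
&\leq\tilde r_m(n,p)+\tilde r_m(n,q).
\end{align*}
\end{corollary}

\section{Proof of Theorem \ref{thm1}}\label{sect3}
\subsection{Preliminaries}
We first check the form of (\ref{beta}) and (\ref{r}). In
$$E[e^{z(N_s-s)}]=\sum_{i\geq0}\frac{s^i}{i!}(e^z-1-z)^i,$$
the $i$th term is $O(z^{2i})$ as $z\to0$. So for $j\geq2$, $\mu_j(s)$ is a linear combination of the powers $s^i$ with $1\leq i\leq j/2$. Hence $u_m$ involves only $s^{-2},\ldots,s^{-2m}$, and $v_m$ only $s^{-m-1},\ldots,s^{-2m-1}$. Integration gives the sums in (\ref{beta}) and (\ref{r}).

The following lemma holds for an arbitrary distribution.

\begin{lemma}\label{lem}
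Let $m\in\mathbf{N}$, and let $Y\geq0$ have mean $\nu>0$ and finite central moments $\mu_2,\ldots,\mu_{2m+2}$. Then
$$0\leq K(Y)-\sum_{j=2}^{2m+1}\frac{(-1)^j\mu_j}{j(j-1)\nu^j}\leq\frac{\mu_{2m+2}}{(2m+1)\nu^{2m+2}}.$$
\end{lemma}

\begin{IEEEproof}
The middle expression is $E[R(Y/\nu)]$, where
$$R(x)=x\log x-x+1-\sum_{j=2}^{2m+1}\frac{(1-x)^j}{j(j-1)}.$$
We have $R(1)=R'(1)=0$, and a geometric sum gives $R''(x)=(1-x)^{2m}/x$. By Taylor's formula, for $x>0$,
\begin{equation}\label{rem}
R(x)=(x-1)^{2m+2}\int_0^1 t^{2m}\,\frac{1-t}{1-t+tx}\,{\rm d}t.
\end{equation}
The fraction lies in $[0,1]$, so
\begin{equation}\label{point}
0\leq R(x)\leq\frac{(x-1)^{2m+2}}{2m+1}.
\end{equation}
This extends to $x=0$ by continuity. Put $x=Y/\nu$ and take expectations.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm1}}
Write $h(s)=K(N_s)$. Since $k\Pr(N_s=k)=s\Pr(N_s=k-1)$,
\begin{equation}\label{shift}
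E[\log(N_s+1)]=\frac{E[N_s\log N_s]}{s}=\log s+h(s).
\end{equation}
The series $E[\log N_s!]=e^{-s}\sum_k s^k(\log k!)/k!$ converges for all $s$. Differentiating it termwise gives $E[\log(N_s+1)!-\log N_s!]=E[\log(N_s+1)]$. Thus $H'=h$, by (\ref{H}) and (\ref{shift}). Set
$$F(s)=H(s)-\tfrac12\log(2\pi s)-\tfrac12-\beta_m(s).$$
As $\mu_2(s)=s$, Lemma~\ref{lem} with $Y=N_s$ says that
\begin{equation}\label{Fprime}
0\leq F'(s)=h(s)-\frac{1}{2s}+u_m(s)\leq v_m(s).
\end{equation}
The theorem follows by integrating (\ref{Fprime}) over $(\lambda,\infty)$, provided that $F(s)\to0$ as $s\to\infty$.

To see that it does, define $\varepsilon(k)$ for $k=0,1,\ldots$ by
$$\log k!=k\log k-k+\tfrac12\log(2\pi(k+1))+\varepsilon(k).$$
Substituting this in (\ref{H}) and using (\ref{shift}), we get
\begin{equation}\label{key}
H(s)=\tfrac12\log(2\pi s)+\left(s+\tfrac12\right)h(s)+E[\varepsilon(N_s)].
\end{equation}
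Now let $s\to\infty$. By (\ref{Fprime}), $h(s)=1/(2s)+O(s^{-2})$, so the middle term tends to $1/2$. The last term tends to $0$, because $\varepsilon(k)\to0$ as $k\to\infty$ by Stirling's formula, while $\Pr(N_s=k)\to0$ for each fixed $k$. Finally $\beta_m(s)\to0$ by (\ref{beta}). Hence $F(s)\to0$.\hfill$\blacksquare$

\medskip
{\bf Remark}. The inequalities (\ref{point}) are not claimed as new. The left one is used in \cite{ALY}, and the right one is equivalent to the bound on the logarithm used there, multiplied by $x$. Two-sided bounds of this kind with $m=1$ appear in \cite{WY, HM}. The case $m=0$ of (\ref{rem}) underlies the expression of relative entropy as an integral of $\chi^2$-divergences (see \cite{NS} and its references). The point of (\ref{rem}) is that it proves both sides at once, already in powers of $x-1$, so no moments have to be converted.

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{coro}}\label{sect4}
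\subsection{Preliminaries}
We have $E[e^{z(B_{n,s}-ns)}]=\sum_{i\geq0}\binom{n}{i}g^i$, where
$$g=(1-s)e^{-sz}+se^{(1-s)z}-1=O(z^2).$$
So for $j\geq2$, $\mu_j(n,s)$ is a combination of the powers $n^i$ with $1\leq i\leq j/2$, whose coefficients are polynomials in $s$. This gives the stated expansions of $\tilde\beta_m$ and $\tilde r_m$ in powers of $1/n$.

Fix $n$, and write $f_k=\Pr(B_{n,s}=k)$. The role of $H(s)$ is now played by the cross-entropy
\begin{align*}
C(s)&=-\sum_{k=0}^n f_k\log\Pr(N_{ns}=k)\\
&=ns-ns\log(ns)+E[\log B_{n,s}!],\quad 0<s\leq1.
\end{align*}
Direct differentiation gives
$$s\,\frac{{\rm d}f_k}{{\rm d}s}=kf_k-(k+1)f_{k+1},$$
the familiar equation for a thinned distribution (cf.\ \cite{J, Yu}). Multiply it by $\log k!$ and sum over $k$. The right side becomes $\sum_k f_k\,k\log k$, and therefore
\begin{equation}\label{Cprime}
C'(s)=\frac{E[B_{n,s}\log B_{n,s}]}{s}-n\log(ns)=nK(B_{n,s}).
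\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
For $0\leq k\leq n$ there is the classical identity
$$\frac{\Pr(B_{n,p}=k)}{\Pr(N_{np}=k)}=\frac{\Pr(N_{nq}=n-k)}{\Pr(N_n=n)},$$
both sides being $e^{np}q^{n-k}n^{-k}n!/(n-k)!$. Take logarithms and average over $k=B_{n,p}$. Since $n-B_{n,p}$ has the law of $B_{n,q}$, we obtain, with (\ref{Cprime}),
\begin{equation}\label{D}
D(n,p)=C(1)-C(q)=n\int_q^1K(B_{n,s})\,{\rm d}s,
\end{equation}
which is a form of Lemma 3 of \cite{ALY}. Apply Lemma~\ref{lem} to the integrand. The term $j=2$ contributes
$$\int_q^1\frac{1-s}{2s}\,{\rm d}s=-\frac{p+\log q}{2},$$
the terms $j\geq3$ contribute $\tilde\beta_m(n,p)$, and the upper bound contributes $\tilde r_m(n,p)$.\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{coro}}
By definition, $H(n,p)+D(n,p)=C(p)$. By (\ref{D}), $C(p)=C(1)-D(n,q)$, where $C(1)=\log n!-n\log n+n$. Hence
$$-\tilde H(n,p)=D(n,p)+D(n,q)+\frac{1+\log(pq)}{2}.$$
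As in \cite{ALY}, it remains to add the inequalities of Theorem~\ref{thm2} for $p$ and for $q$.\hfill$\blacksquare$

\section{Discussion}\label{sect5}
Since $r_m(\lambda)=O(\lambda^{-m})$, Section~\ref{sect3} derives the full asymptotic expansion of $H(\lambda)$ from the leading term of Stirling's formula alone. In particular, the estimate $H(\lambda)=\frac12\log(2\pi e\lambda)+O(1/\lambda)$, which is an input in \cite{ALY}, is here a consequence.

It is remarked in \cite{ALY} that Theorem~\ref{thm1} can also be viewed as a limit of Corollary~\ref{coro}, with $p=\lambda/n$ and $n\to\infty$. A proof along those lines needs the binomial results first, and then the convergence of the entropies and of both bounds. Identity (\ref{key}) makes that detour unnecessary.

Formula (\ref{rem}) also accounts for the factor $1/(2m+1)$ in $r_m$ and $\tilde r_m$: it is the value of the integral at $x=0$, which corresponds to a count of zero. The integral decreases strictly to $0$ as $x\to\infty$. Thus neither constant in (\ref{point}) can be improved, while both inequalities in Theorem~\ref{thm1} are strict. Any sharpening of those two constants by this method would have to use more about the Poisson law than its nonnegativity.

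\end{document}
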